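\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathop{\mathbb E}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Real}{\mathbb R}
\newcommand{\Protocol}{\mathcal P}
\newcommand{\Bs}{\mathrm{bs}}
\newcommand{\Tr}{\mathrm{tr}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Ind}{\mathbf 1}
\newcommand{\OR}{\mathsf{OR}}
\newcommand{\UOR}{\mathsf{UOR}}
\newcommand{\DISJ}{\mathsf{DISJ}}
\newcommand{\UDISJ}{\mathsf{UDISJ}}

\title{Lifting with Constant-Size Gadgets for Hybrid\\ Classical-Quantum Communication Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

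\begin{document}
\maketitle

\begin{abstract}
We consider protocols that exchange $c$ classical bits and then $q$ qubits to compute $f\circ G_b^n$, where $G_b$ is the inner product on $b$ bits.
Wu, Yang, and Yao proved a lifting theorem and a trade-off for such protocols when $b=20\log n$ and the classical phase is deterministic.
We prove a lifting theorem for every $b$ above an absolute constant, and we allow the classical phase to be randomized.
The proof decomposes an arbitrary rectangle exactly into copies of smaller composed problems, which the quantum phase must then solve on its own.

As a consequence, for all such $b$, either $c=\Omega(\deg(f)\cdot b)$ or $q=\Omega(\sqrt{\deg(f)}\cdot b)$ when the classical phase is deterministic.
The same holds for block sensitivity even when it is randomized.
For Set Disjointness we get the optimal trade-off $c+q^2=\Omega(n)$, which answers a question of Wu, Yang, and Yao.
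For $b=20\log n$ we strengthen their lifting theorem by bounding the quantum communication complexity at the leaves of the decision tree, in place of the approximate degree.
Finally, when bits and qubits may be sent in any order without prior entanglement, we show that Set Disjointness requires $(q+1)(c+q)=\Omega(n)$.
\end{abstract}

\section{Introduction}

A {\em hybrid} protocol has both a classical and a quantum channel.
Qubits are much more expensive to transmit than bits, so one would like to move as much traffic as possible to the classical channel.
Communication complexity~\cite{Yao79,Yao93} can show unconditionally how far this is possible.

Set Disjointness is the natural test case.
It needs $\Theta(n)$ bits~\cite{KS92,Raz92} or $\Theta(\sqrt n)$ qubits~\cite{AA05,Raz03}.
Neither lower bound excludes a protocol with $n/\log n$ bits followed by $n^{1/3}$ qubits.

Wu, Yang, and Yao~\cite{WYY25} excluded such savings for composed functions $f\circ G_b^n$, where $G_b$ is the inner product on $b=20\log n$ bits.
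They turn a protocol with $c$ deterministic bits followed by $q$ qubits into a decision tree of depth $O(c/b)$, at whose leaves $f$ has approximate degree $O(q/b)$.
From this they derive trade-offs in terms of the degree and the block sensitivity of $f$.
Their argument needs a logarithmic gadget, so it gives no tight bound for Set Disjointness.
Small gadgets, randomized classical phases, and other orders of the phases are among their open problems.

In this work we address all three.
We show that the players can {\em plant} a fresh instance of a smaller composed problem inside the rectangle left by the classical phase.

\subsection{Our results}

Our lifting theorem applies to every gadget size above a constant.
The role of the decision tree is played by a {\em fractional partition}: a weighted family of subcubes in which the subcubes containing any given point have total weight $1$.

\begin{theorem}[Informal]
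Let $b$ exceed an absolute constant, and suppose that $f\circ G_b^n$ is computed with $c$ classical bits followed by $q$ qubits.
Then $\{0,1\}^n$ has a fractional partition into subcubes that fix $O(c/b+1)+n2^{-\Omega(b)}$ coordinates, apart from an exponentially decaying tail.
On each subcube, $f$ composed with $G_{\Omega(b)}$ is computed with $q$ qubits alone.
For a randomized classical phase, correctness holds on average over the subcubes containing the input.
\end{theorem}

The additive term $n2^{-\Omega(b)}$ does not affect the trade-offs.
We recover both bounds of~\cite[Theorem~5.2]{WYY25}, with smaller constants, and with no relation required between $b$ and $n$.

\begin{theorem}[Informal]
For every $b$ above an absolute constant, a hybrid protocol for $f\circ G_b^n$ has $c=\Omega(\Bs(f)\cdot b)$ or $q=\Omega(\sqrt{\Bs(f)}\cdot b)$, even with a randomized classical phase.
With a deterministic classical phase, the same holds for $\deg(f)$.
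Set Disjointness requires $c=\Omega(n)$ or $q=\Omega(\sqrt n)$.
\end{theorem}

The last statement is optimal up to constant factors and settles the Set Disjointness question in~\cite[Problem~5]{WYY25}.
The block sensitivity bound settles the first question in~\cite[Problem~2]{WYY25}.
We also obtain $c+q^2=\Omega(\Bs(f))$ for every gadget that contains both AND and NAND.

In the original setting we keep the decision tree and strengthen what is known at its leaves.

\begin{theorem}[Informal]
Let $b=20\log n$ and let the classical phase be deterministic.
There is a decision tree of depth $O(c/b)$ at whose leaves $f$ composed with $G_{b/2}$ has quantum communication complexity at most $q$.
\end{theorem}

This implies~\cite[Theorem~5.1]{WYY25}.
It also has a converse, since such a tree is itself a hybrid protocol for $f\circ G_{b/2}^n$.
Our last result drops every restriction on the order of the messages, a setting raised in~\cite[Problem~4]{WYY25}.

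\begin{theorem}[Informal]
Without prior entanglement, a protocol for Set Disjointness that sends $c$ bits and $q$ qubits in any order satisfies $(q+1)(c+q)=\Omega(n)$.
\end{theorem}

\subsection{Related works}

\paragraph{Hybrid quantum computation.}
The closest work is~\cite{WYY25}.
Arunachalam and Girish~\cite{AG23} proved lower bounds for partial functions against classical protocols with limited entanglement, and against classical interaction followed by simultaneous quantum messages.
Yao and Zhou~\cite{YZ26} recently proved the optimal $\Omega(n/r)$ bound for $r$-message quantum protocols for Set Disjointness, and a trade-off between the qubits sent in the two directions.
Those bounds do not separate bits from qubits.
In the query model, hybrid lower bounds are known for search~\cite{Ros24} and in terms of fractional block sensitivity~\cite{ARS26}.

\paragraph{Query-to-communication lifting.}
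For logarithmic gadgets, rectangles are approximated by nonnegative combinations of conjunctions~\cite{GLMWZ16,KMR17}, and protocols are simulated by decision trees~\cite{CKLM19,CFKMP19}.
The disperser property used in such simulations fails for much smaller gadgets~\cite{BK23}.
Constant-size gadgets are known to lift block sensitivity and its relatives~\cite{Zha09,GP18,ABK21}, approximate degree~\cite{She11,LZ10}, and the certificate complexity of a particular family of functions~\cite{Pab26}.
These results treat one kind of communication at a time.
Our fractional partitions are the objects in the query partition bound of Jain and Klauck~\cite{JK10}, with quantum protocols as labels.

\subsection{Proof overview}

We view the inner product as a parity of copies of a $4\times4$ gadget $V$, the versatile gadget of~\cite{GP18}.
Fix a rectangle and process the copies of $V$ one at a time.
At each copy, Alice splits her weight function into two parts.
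One part is a small multiple of its minimum over that copy, and so does not depend on that copy.
Bob does the same.
In the product of these two parts the copy is {\em fresh}: the players can put any inputs there.
In the other three products, we confine the copy to a small monochromatic rectangle and average it out.

The averaging strictly contracts a second moment, and this gain pays for the splitting.
The resulting inequality tensorizes.
It shows that the set of fresh copies is distributed like a random set of constant density, up to a R\'enyi divergence of $c$.
Hence most gadgets retain $\Omega(b)$ fresh copies.
The decomposition is an exact identity, so it also preserves an exponentially small top Fourier coefficient of $f$.
This gives the bound in terms of degree.

Several ingredients come from earlier work.
The induction is modeled on the proof of the Sauer--Shelah lemma~\cite{Sau72}, and related inductions for disjointness appear in~\cite{KW15,YZ23}.
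The small rectangles are the conditioning variables of~\cite{Raz92,BJKS04}.
For logarithmic gadgets we adapt the random subspaces of~\cite{CKLM19}.
For arbitrary message order, we compare the protocol with its run on the maximally mixed state, as in~\cite{Gav08,AG23}.
We then discard overly informative transcripts, in the spirit of~\cite{BW12,KLLRX15}.

\subsection{Discussion and open problems}

One cannot replace $\sqrt{\deg(f)}$ by the approximate degree in the trade-off, as suggested in~\cite[Problems~1 and~2]{WYY25}.
Let $f$ be the parity of $n^{2/3}$ variables and the OR of $n$ further variables, and let $b=\Theta(\log n)$.
Its randomized query complexity is $\Omega(n)$ and its approximate degree is at least $n^{2/3}$.
Yet $O(n^{2/3}b)$ bits followed by $O(\sqrt n\,b)$ qubits suffice~\cite{BCW98}.

We leave the following questions open.
\begin{enumerate}
\item For small gadgets we obtain a fractional partition and not a decision tree.
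Is there a decision tree of depth $O(c/b)+n2^{-\Omega(b)}$?
\item For arbitrary message order our bound is tight when $q=O(1)$ or $c=O(\sqrt n)$, but we do not know the truth in between.
Does $c+q^2=\Omega(n)$ hold in that model?
\item Our constants are very poor, and we have not tried to optimize them.
Does the degree trade-off hold already for $G_2$?
\end{enumerate}

\section{Preliminaries}

\paragraph{Notations.}
Logarithms are binary, $\bar J=[n]\setminus J$, and $e_i\in\{0,1\}^n$ is the $i$-th unit vector.
A subcube is given by a set $J$ of free coordinates and an assignment $z$ to $\bar J$.
Its codimension is $|\bar J|$, and $f_{J,z}$ is the restriction of $f$ to it.
Outer functions take values $\pm1$ and are total unless stated otherwise.
All constants in $O(\cdot)$ and $\Omega(\cdot)$ are absolute.

\paragraph{Basic Fourier analysis.}
We write $p=\sum_S\widehat p_S\chi_S$ for $p:\{0,1\}^n\to\Real$.
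The degree, the $1/3$-approximate degree, and the block sensitivity are denoted by $\deg$, $\deg_{1/3}$, and $\Bs$.
We use two known facts.

\begin{lemma}[\cite{NS94}]\label{lem:ns}
If $p:\{0,1\}^n\to[-2,2]$ satisfies $|p(0)-\frac1n\sum_ip(e_i)|\ge\frac12$, then $\deg(p)=\Omega(\sqrt n)$.
\end{lemma}

\begin{lemma}[\cite{ABKRT21}]\label{lem:abkrt}
Every total Boolean function $f$ has $\deg_{1/3}(f)=\Omega(\sqrt{\deg(f)})$.
\end{lemma}

\subsection{Quantum communication complexity}

Except in Section~\ref{sec:order}, quantum protocols may use prior entanglement, and hence shared randomness.
The last qubit carries the output, so the cost is at least $1$.
A protocol {\em accepts} when it outputs $-1$.
The least cost of computing $F$ with error $\varepsilon$ is $Q^*_\varepsilon(F)$.

For a real matrix $P$, let $\gamma_2(P)$ be the minimum of $\max_x\|\xi_x\|\cdot\max_y\|\zeta_y\|$ over all factorizations $P(x,y)=\langle\xi_x,\zeta_y\rangle$.
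This is a norm.
If $P$ is $h\times h$, its trace norm is at most $h\cdot\gamma_2(P)$.

\begin{lemma}[\cite{LS09}]\label{lem:ls}
The matrix $P$ of acceptance probabilities of a $q$-qubit protocol has $\gamma_2(P)\le2^{O(q)}$.
\end{lemma}

\subsection{Hybrid classical-quantum communication}

A hybrid protocol $\Protocol(c,q)$ first runs a classical protocol of at most $c$ bits.
It then runs a quantum protocol of at most $q$ qubits, which may depend on the transcript.
Entanglement is used only in the second phase.

If the classical phase is {\em deterministic}, it partitions the inputs into at most $2^c$ rectangles $R_m$, one for each transcript $m$.
If it is {\em randomized}, the protocol is a finitely supported distribution over protocols with a deterministic classical phase.
This covers both public and private coins.
The error is the worst-case probability of a wrong output, over the coins and the measurements.

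\subsection{Composed functions}

For a gadget $g$, let $g^J(x,y)=(g(x_i,y_i))_{i\in J}$ and $g^n=g^{[n]}$.
Let $G_b$ be the inner product modulo $2$ on $\{0,1\}^b$.
Define $V:\Z_4\times\Z_4\to\{0,1\}$ by
$$V(x,y)=1\iff x+y\in\{2,3\},$$
and let $V_k$ be the parity of $k$ copies of $V$ on separate inputs.
For $s\in\{0,1\}^N$, let $\mu_s$ be the uniform distribution on $\{(x,y):V^N(x,y)=s\}$.
This set has $8^N$ elements, and $\mu_s=\mu_{s_1}\times\cdots\times\mu_{s_N}$.

The function $\UOR_n$ is $\OR_n$ restricted to inputs of weight at most $1$.
The problem $\UDISJ_n$ is Set Disjointness $\DISJ_n$ restricted to sets with at most one common element.
We call $F'$ a {\em subproblem} of $F$ if the players can locally map inputs of $F'$ to inputs of $F$ with the same value, up to a global negation.
The next three statements are standard, and we prove them in Appendix~\ref{sec:appendix}.

\begin{proposition}[cf.~\cite{GP18}]\label{prop:gadget}
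If $b\ge3k$, then $V_k$ is a submatrix of $G_b$.
Moreover, let $h\ge\ell$ and let $a$ be a bit known to both players.
From any input $(u,v)$ of $G_\ell$, using only shared randomness, they can produce a uniformly random pair in $V_h^{-1}(G_\ell(u,v)\oplus a)$.
\end{proposition}

\begin{proposition}[cf.~\cite{Zha09}]\label{prop:reductions}
Let $f:\{0,1\}^n\to\{\pm1\}$ and let $g$ be a gadget.
\begin{enumerate}
\item If $g$ has $h$ rows, then $\OR_n\circ g^n$ is a subproblem of $\DISJ_{hn}$, and $\UOR_n\circ g^n$ is a subproblem of $\UDISJ_{hn}$.
\item For $b\ge2$ and $k=\Bs(f)$, both $\UOR_k\circ G_{b-1}^k$ and $\UDISJ_{k(b-1)}$ are subproblems of $f\circ G_b^n$.
\item Say that $g$ {\em contains AND and NAND} if it has a $2\times2$ submatrix with exactly one $1$ and another with exactly one $0$.
In this case $\UDISJ_{\Bs(f)}$ is a subproblem of $f\circ g^n$.
\end{enumerate}
\end{proposition}

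\begin{lemma}[cf.~\cite{She11,LZ10}]\label{lem:polynomial}
Let $P$ be a real matrix indexed by the inputs of $V_k^n$, and let $K\ge\max\{1,\gamma_2(P)\}$.
Let $p(z)$ be the average of $P$ over $(V_k^n)^{-1}(z)$.
Then $p$ is pointwise within $0.01$ of a polynomial of degree at most $\frac2k\log(100K)$.
\end{lemma}

\section{Planting Gadgets in Arbitrary Rectangles}

We call the elements of $\Z_4\times\Z_4$ {\em cells}, and $V(x,y)$ is the {\em value} of the cell $(x,y)$.
A {\em star} is a set of two cells of equal value that share a row or a column.
Every star is a rectangle $\Gamma=\Gamma^A\times\Gamma^B$.
For each value there are eight cells and eight stars, and every cell lies in two stars.
Joining the two cells of each star arranges the cells of a given value in a cycle of length eight.

Fix $\theta=2^{-13}$, and put $\theta_1=\theta$ and $\theta_0=1-\theta$.

\begin{definition}[Types]
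A {\em type} is either the symbol $*$ or a triple $(i,j,\Gamma)$, where $(i,j)\in\{(0,0),(0,1),(1,0)\}$ and $\Gamma$ is a star.
The type $*$ {\em agrees} with both bits, and $(i,j,\Gamma)$ agrees only with the value of $\Gamma$.
The weights of the types are
$$W(*)=\theta^2,\qquad W(i,j,\Gamma)=\theta_i\theta_j/8.$$
For a vector $\tau$ of $N$ types and $s\in\{0,1\}^N$, we write $\tau\sim s$ if they agree in every position.
We set $W(\tau)=\prod_pW(\tau_p)$.
The set of {\em fresh} positions is $F(\tau)=\{p:\tau_p=*\}$.
\end{definition}

For each fixed $s$, the function $W$ is a probability distribution on $\{\tau:\tau\sim s\}$.
Under it, the positions are fresh independently with probability $\theta^2$.

\begin{definition}[Plantings]
Let $F=F(\tau)$.
A {\em $\tau$-planting} is a pair of randomized maps from $\Z_4^F$ to $\Z_4^N$, with independent randomness, that send $u$ to $x$ and $v$ to $y$.
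We require that $x_F=u$ and $y_F=v$, and that $(x_p,y_p)$ lies in the star of $\tau_p$ for every $p\notin F$.
For $s$ with $\tau\sim s$, let $\nu_{\tau,s}$ be the distribution of $(x,y)$ when $(u,v)$ is drawn from $\mu_{s_F}$.
\end{definition}

The following is our main technical result.
Note that neither the coefficients nor the plantings depend on $s$.

\begin{theorem}\label{thm:planting}
Let $\alpha,\beta:\Z_4^N\to\Real_{\ge0}$.
For each vector $\tau$ of $N$ types there are a number $\pi_\tau\ge0$ and a $\tau$-planting such that, for every $s\in\{0,1\}^N$,
\begin{align}
\alpha(x)\beta(y)\mu_s(x,y)&=\sum_{\tau\sim s}\pi_\tau\,\nu_{\tau,s}(x,y)\qquad\text{for all }x,y,\label{eq:exact}\\
\sum_{\tau\sim s}\frac{\pi_\tau^2}{W(\tau)}&\le\E_{(x,y)\sim\mu_s}\big[\alpha(x)^2\beta(y)^2\big].\label{eq:moment}
\end{align}
\end{theorem}

\begin{proof}
We first describe the splitting of one position.
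For $\alpha:\Z_4\to\Real_{\ge0}$, let $\underline\alpha=\min_x\alpha(x)$.
Let $\alpha^1$ be the constant function $\theta\underline\alpha$, and let $\alpha^0=\alpha-\alpha^1\ge0$.
A subscript $\Gamma$ denotes the average over $\Gamma^A$.
Use the same notation for $\beta$, with averages over $\Gamma^B$.
For each type $\sigma$ define numbers $\alpha_\sigma,\beta_\sigma$ by
\begin{equation}\label{eq:split}
\alpha_*=\theta\underline\alpha,\qquad\beta_*=\theta\underline\beta,\qquad
\alpha_{(i,j,\Gamma)}=\alpha^i_\Gamma,\qquad\beta_{(i,j,\Gamma)}=\beta^j_\Gamma/8.
\end{equation}

\begin{lemma}\label{lem:local}
For all $\alpha,\beta:\Z_4\to\Real_{\ge0}$ and $s\in\{0,1\}$,
$$\sum_{\sigma\sim s}\frac{(\alpha_\sigma\beta_\sigma)^2}{W(\sigma)}\le\E_{(x,y)\sim\mu_s}\big[\alpha(x)^2\beta(y)^2\big].$$
\end{lemma}

We postpone the proof of the lemma and induct on $N$.
For $N=0$, take $\pi=\alpha\beta$.

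For $N\ge1$, write $x=(x_1,x')$, $y=(y_1,y')$, and $s=(s_1,s')$.
Apply~\eqref{eq:split} to $\alpha(\cdot,x')$ for every $x'$, and to $\beta(\cdot,y')$ for every $y'$.
This defines nonnegative functions $\alpha^i(x)$, $\beta^j(y)$, $\alpha_\sigma(x')$, and $\beta_\sigma(y')$.
For each type $\sigma$, the induction hypothesis for $(\alpha_\sigma,\beta_\sigma)$ gives coefficients, which we name $\pi_{(\sigma,\tau')}$, and $\tau'$-plantings.
We extend each of these to a $(\sigma,\tau')$-planting.
The players first generate $x'$ and $y'$, and then fill in the first position.
\begin{itemize}
\item If $\sigma=*$, they set $x_1=u_1$ and $y_1=v_1$.
\item If $\sigma=(i,j,\Gamma)$, Alice draws $x_1\in\Gamma^A$ with probability proportional to $\alpha^i(x_1,x')$.
Bob draws $y_1\in\Gamma^B$ with probability proportional to $\beta^j(y_1,y')$.
A player whose weights all vanish draws uniformly.
\end{itemize}
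Let $\phi_\sigma(x_1,y_1\mid x',y')$ be the resulting conditional distribution when $(u,v)\sim\mu_{s_F}$.
Then $\phi_*=\mu_{s_1}$, so
$$\alpha_*(x')\beta_*(y')\,\phi_*=\alpha^1(x)\beta^1(y)\,\mu_{s_1}(x_1,y_1).$$
For $\sigma=(i,j,\Gamma)$, since $|\Gamma^A|\,|\Gamma^B|=2$,
$$\alpha_\sigma(x')\beta_\sigma(y')\,\phi_\sigma=\alpha^i(x)\beta^j(y)\cdot\tfrac1{16}\Ind[(x_1,y_1)\in\Gamma].$$
The sum of $\frac1{16}\Ind_\Gamma$ over the stars of value $s_1$ is $\mu_{s_1}$.
Adding up all the types that agree with $s_1$ gives
$$\sum_{\sigma\sim s_1}\alpha_\sigma(x')\beta_\sigma(y')\,\phi_\sigma(x_1,y_1\mid x',y')=\alpha(x)\beta(y)\,\mu_{s_1}(x_1,y_1).$$
Multiply by $\mu_{s'}(x',y')$ and expand each $\alpha_\sigma\beta_\sigma\mu_{s'}$ by the induction hypothesis.
This is~\eqref{eq:exact}.

For~\eqref{eq:moment}, use the induction hypothesis and then Lemma~\ref{lem:local} for each fixed $(x',y')$:
$$\sum_{\tau\sim s}\frac{\pi_\tau^2}{W(\tau)}
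\le\E_{(x',y')\sim\mu_{s'}}\sum_{\sigma\sim s_1}\frac{(\alpha_\sigma(x')\beta_\sigma(y'))^2}{W(\sigma)}
\le\E_{(x,y)\sim\mu_s}\big[\alpha(x)^2\beta(y)^2\big].\qedhere$$
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Let $\Gamma$ be a uniformly random star of value $s$, and let $\eta=\theta/(1-\theta)=1/8191$.
The term of $*$ equals $\theta^2\underline\alpha^2\underline\beta^2$, which is what the eight missing triples $(1,1,\Gamma)$ would contribute together.
So the left-hand side equals
$$\E_\Gamma\bigg[\sum_{i=0}^1\frac{(\alpha^i_\Gamma)^2}{\theta_i}\cdot\sum_{j=0}^1\frac{(\beta^j_\Gamma)^2}{\theta_j}\bigg].$$
Expanding the square shows that
$$\sum_{i=0}^1\frac{(\alpha^i_\Gamma)^2}{\theta_i}=\theta\underline\alpha^2+\frac{(\alpha_\Gamma-\theta\underline\alpha)^2}{1-\theta}=\alpha_\Gamma^2+\eta(\alpha_\Gamma-\underline\alpha)^2.$$
Hence the left-hand side is
\begin{equation}\label{eq:lhs}
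\E_\Gamma\Big[\big(\alpha_\Gamma^2+\eta(\alpha_\Gamma-\underline\alpha)^2\big)\big(\beta_\Gamma^2+\eta(\beta_\Gamma-\underline\beta)^2\big)\Big].
\end{equation}

Put $r(x,y)=\alpha(x)\beta(y)$ on the cells of value $s$.
Let $\Delta_\Gamma$ be the absolute difference of $r$ between the two cells of $\Gamma$, and let $\Delta=\max_\Gamma\Delta_\Gamma$.
The mean of $r$ on $\Gamma$ is $\alpha_\Gamma\beta_\Gamma$, so the right-hand side is
\begin{equation}\label{eq:rhs}
\E_\Gamma\big[\alpha_\Gamma^2\beta_\Gamma^2+\Delta_\Gamma^2/4\big]\ge\E_\Gamma\big[\alpha_\Gamma^2\beta_\Gamma^2\big]+\Delta^2/32.
\end{equation}

We claim that $(\alpha(x)-\underline\alpha)\beta(y)\le8\Delta$ on every cell of value $s$.
These cells form a cycle of length eight, so $r_{\max}-r_{\min}\le4\Delta$.
If $r_{\min}=0$, the quantity in the claim is at most $r_{\max}\le4\Delta$.
Otherwise let $\rho=r_{\min}/r_{\max}$.
Any two consecutive rows have cells of value $s$ in a common column, so the ratio of their $\alpha$-values lies in $[\rho,1/\rho]$.
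Any two rows are at most two steps apart in $\Z_4$, so $\underline\alpha\ge\rho^2\alpha(x)$.
Therefore
$$(\alpha(x)-\underline\alpha)\beta(y)\le(1-\rho^2)\,r_{\max}\le2(r_{\max}-r_{\min})\le8\Delta.$$

Averaging the claim over $\Gamma$ gives $(\alpha_\Gamma-\underline\alpha)\beta_\Gamma\le8\Delta$.
By symmetry $\alpha_\Gamma(\beta_\Gamma-\underline\beta)\le8\Delta$, and so also $(\alpha_\Gamma-\underline\alpha)(\beta_\Gamma-\underline\beta)\le8\Delta$.
Thus~\eqref{eq:lhs} exceeds $\E_\Gamma[\alpha_\Gamma^2\beta_\Gamma^2]$ by at most $3\eta\cdot64\Delta^2\le\Delta^2/32$.
Comparing with~\eqref{eq:rhs} finishes the proof.
\end{proof}

\section{Planting Gadgets in Dense Rectangles}

In this section $n$ is large and $b=20\log n$.
A random variable $X\in(\{0,1\}^b)^J$ is {\em dense} if $\Pr[X_K=a]\le2^{-0.99b|K|}$ for all $K\subseteq J$ and all $a$.
We use the following result as stated.

\begin{lemma}[{\cite[Lemma 4.2]{WYY25}}]\label{lem:wyy}
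For every deterministic $c$-bit protocol on the inputs of $G_b^n$, there is a decision tree of depth at most $200c/b$ with the following property.
For each leaf, with unqueried set $J$ and answers $z$, some $R_m$ contains a nonempty rectangle $U\times U'$ on which $G_b^{\bar J}=z$.
Moreover, $X_J$ and $Y_J$ are dense for $X$ uniform on $U$ and $Y$ uniform on $U'$.
\end{lemma}

In a dense rectangle, a half-size gadget can be planted in every coordinate at once.

\begin{theorem}\label{thm:dense}
Let $J\subseteq[n]$, let $X,Y\in(\{0,1\}^b)^J$ be dense, and let $\ell=\lfloor b/2\rfloor$.
Using only shared randomness, the players can map any input $(u,v)$ of $G_\ell^J$ to a pair $(x,y)$ such that, with probability at least $0.99$,
$$x\in\mathrm{supp}(X),\qquad y\in\mathrm{supp}(Y),\qquad G_b^J(x,y)=G_\ell^J(u,v).$$
\end{theorem}

\begin{proof}
Let $d=\lfloor b/4\rfloor-1$, so that $\ell+2+2d\le b$.
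For $i\in J$, consider the following affine subspaces of $\mathbb F_2^b$, where vectors are padded with zeros:
$$A_i=\{(u_i,1,0,a,0^d):a\in\mathbb F_2^d\},\qquad B_i=\{(v_i,0,1,0^d,a):a\in\mathbb F_2^d\}.$$
Neither contains $0$, and every pair in $A_i\times B_i$ has inner product $G_\ell(u_i,v_i)$.
The players share independent uniformly random invertible matrices $T_i$.
Alice looks for $x\in\mathrm{supp}(X)$ in $A=\prod_iT_iA_i$, and Bob looks for $y\in\mathrm{supp}(Y)$ in $\prod_i(T_i^{-1})^{\mathrm T}B_i$.
If both succeed, the inner products are as required.
By symmetry it suffices to show that Alice succeeds with probability $1-o(1)$.

Let $H$ be the average of $2^{b|J|}\Pr[X=x]$ over $x\in A$.
Alice succeeds exactly when $H>0$.
Over the choice of $T_i$, a uniform point of $T_iA_i$ is a uniform nonzero vector.
Hence
$$\E H\ge\Pr[X_i\ne0\text{ for all }i]\ge1-n2^{-0.99b}.$$
Two independent uniform points of $T_iA_i$ coincide with probability $2^{-d}$, and otherwise form a uniform pair of distinct nonzero vectors.
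So they equal a given pair $(x_i,x'_i)$ with probability at most
$$(1+2^{2-b})\,2^{-2b}\big(1+2^{b-d}\Ind[x_i=x'_i]\big).$$
With $X'$ an independent copy of $X$, density gives
$$\E H^2\le(1+2^{2-b})^n\sum_{K\subseteq J}2^{(b-d)|K|}\Pr[X_K=X'_K]\le(1+2^{2-b})^n(1+2^{0.01b-d})^n=1+o(1).$$
Therefore $\Pr[H>0]\ge(\E H)^2/\E H^2=1-o(1)$.
\end{proof}

\section{Lifting Theorems for Hybrid Classical-Quantum Communication}

Fix the constants $\gamma=\theta^2/64=2^{-32}$ and $b_0=64/\gamma$.

\begin{theorem}\label{thm:lifting}
Let $b\ge b_0$ and $\ell=\lceil\gamma b\rceil$, and let $f$ be a possibly partial function on $\{0,1\}^n$.
Suppose that $\Protocol(c,q)$, with a randomized classical phase, computes $f\circ G_b^n$ with error $\varepsilon$.
Then there is a finite set of {\em leaves}.
Each leaf $\lambda$ has a weight $w_\lambda>0$, a subcube $C_\lambda$ with free set $J_\lambda$, and a $q$-qubit protocol on the inputs of $G_\ell^{J_\lambda}$.
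For every $z\in\{0,1\}^n$ the following hold.
\begin{enumerate}
\item The leaves with $z\in C_\lambda$ have total weight $1$.
\item For every integer $t\ge en2^{-\gamma b}$, those among them of codimension at least $t$ have total weight at most $2^{(c-\gamma bt)/2}$.
\item If $z\in C_\lambda$, the protocol of $\lambda$ accepts all inputs with gadget outputs $z_{J_\lambda}$ with the same probability $p_\lambda(z)$.
On $C_\lambda$, the function $p_\lambda$ is within $0.01$ of a polynomial of degree $O(q/b)$.
\item If $f(z)$ is defined, the weighted average of the errors on $z$ of the leaves containing $z$ is at most $\varepsilon$.
If the classical phase is deterministic, each of these errors is at most $\varepsilon$.
\end{enumerate}
Every leaf protocol consists of local preprocessing followed by the quantum phase of $\Protocol$.
\end{theorem}

\begin{proof}
Assume first that the classical phase is deterministic.
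Let $k=\lfloor b/3\rfloor\ge b/4$.
By Proposition~\ref{prop:gadget} we may restrict $\Protocol$ to the inputs of $V_k^n$.
These have $N=nk$ positions, grouped into $n$ blocks.

For each transcript $m$, apply Theorem~\ref{thm:planting} to the indicator functions of the two sides of $R_m$.
Call the results $\pi_{m,\tau}$ and $\nu_{m,\tau,s}$.
Summing~\eqref{eq:exact} and~\eqref{eq:moment} over $m$ gives, for every $s$,
$$\mu_s=\sum_m\sum_{\tau\sim s}\pi_{m,\tau}\,\nu_{m,\tau,s},\qquad\sum_m\sum_{\tau\sim s}\frac{\pi_{m,\tau}^2}{W(\tau)}\le\sum_m\mu_s(R_m)=1.$$
So $\pi$ is a probability distribution on the pairs $(m,\tau)$ with $\tau\sim s$.
By~\eqref{eq:exact}, $\nu_{m,\tau,s}$ is supported in $R_m$ whenever $\pi_{m,\tau}>0$.
For any set $\mathcal E\subseteq\{\tau:\tau\sim s\}$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:cs}
\sum_m\sum_{\tau\in\mathcal E}\pi_{m,\tau}\le\sqrt{2^c\,W(\mathcal E)}.
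\end{equation}

Let $h_i$ be the number of fresh positions of $\tau$ in block $i$, and call the block {\em poor} if $h_i<\ell$.
Under $W$, the $h_i$ are independent binomial variables with mean $\theta^2k\ge16\gamma b$.
By the Chernoff bound, a block is poor with probability at most $e^{-\theta^2k/8}\le2^{-2\gamma b}$.
For $t\ge en2^{-\gamma b}$, the $W$-probability of having at least $t$ poor blocks is therefore at most
\begin{equation}\label{eq:poor}
\binom nt2^{-2\gamma bt}\le(en/t)^t\,2^{-2\gamma bt}\le2^{-\gamma bt}.
\end{equation}

For $z\in\{0,1\}^n$, consider the following experiment.
\begin{quote}
Draw $s$ uniformly among the $2^{(k-1)n}$ strings whose block parities are $z$.
Draw $(m,\tau)$ with $\tau\sim s$ according to $\pi$.
Draw $(x,y)$ from $\nu_{m,\tau,s}$.
\end{quote}
The pair $(x,y)$ is uniform on $(V_k^n)^{-1}(z)$, and $m$ is its transcript.

Let $a_i$ be the parity of the values of the stars that $\tau$ places in block $i$.
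A leaf is a triple $\lambda=(m,\tau,r)$ with $\pi_{m,\tau}>0$, where $r$ assigns a bit to every poor block and $r_i=a_i$ whenever $h_i=0$.
The subcube $C_\lambda$ fixes the poor blocks to $r$ and leaves the others free.
For $z\in C_\lambda$, the number of strings $s$ with block parities $z$ and $\tau\sim s$ is $\prod_i2^{\max\{h_i-1,0\}}$.
This number does not depend on $z$.
Hence
$$w_\lambda=\pi_{m,\tau}\cdot2^{-(k-1)n}\prod_i2^{\max\{h_i-1,0\}}$$
is the probability of the outcome $(m,\tau)$ for every $z\in C_\lambda$.
Conversely, every outcome of positive probability corresponds to exactly one leaf containing $z$.
This proves item~1.
Item~2 follows from~\eqref{eq:cs} and~\eqref{eq:poor} by averaging over $s$.

Condition the experiment on $(m,\tau)$.
In each block with $h_i\ge1$, the fresh positions then hold a uniformly random pair in $V_{h_i}^{-1}(z_i\oplus a_i)$, independently across blocks.
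Players who hold $(u,v)$ with $G_\ell^{J_\lambda}(u,v)=z_{J_\lambda}$ can generate these pairs without communication.
In a free block $h_i\ge\ell$, so Proposition~\ref{prop:gadget} applies.
In a poor block $z_i=r_i$ is known, so shared randomness suffices.
They then apply the planting and run the quantum phase that follows transcript $m$.
This is the protocol of $\lambda$.

The pair $(x,y)$ that they generate has exactly its conditional distribution in the experiment.
So the acceptance probability depends only on $z$.
Since $G_\ell$ contains $V_{\lfloor\ell/3\rfloor}$, Lemmas~\ref{lem:ls} and~\ref{lem:polynomial} give item~3.
Since $(x,y)$ lies in $R_m$ and has gadget outputs $z$, the error is at most $\varepsilon$.

If the classical phase is randomized, construct the leaves for each value of the coins, and multiply their weights by the probability of that value.
Items~1--3 are preserved.
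The average error on $z$ equals the error of $\Protocol$ on a uniform element of $(V_k^n)^{-1}(z)$, which gives item~4.
\end{proof}

We now derive the trade-offs.

\begin{theorem}\label{thm:tradeoff}
Let $b>b_0$, and let $\Protocol(c,q)$ compute $f\circ G_b^n$ with error $0.1$.
\begin{itemize}
\item If the classical phase is deterministic and $c\le\gamma b\deg(f)/8$, then $q=\Omega\big(\sqrt{\deg(f)}\cdot b\big)$.
\item If the classical phase is randomized and $c\le\gamma b\,\Bs(f)/8$, then $q=\Omega\big(\sqrt{\Bs(f)}\cdot b\big)$.
\end{itemize}
\end{theorem}

\begin{proof}
In both cases we reduce to an outer function on $n\ge1$ variables with $b\ge b_0$ and $c\le\gamma bn/4$, and we apply Theorem~\ref{thm:lifting}.
Call a leaf {\em good} if $|J_\lambda|>n/2$.
By item~2 with $t=\lceil n/2\rceil$, for every $z$,
\begin{equation}\label{eq:bad}
\text{the leaves that contain $z$ and are not good have weight at most }2^{-\gamma bn/8}\le2^{-8n}.
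\end{equation}

For the degree, take a monomial of maximum degree and fix all other variables.
Its coefficient does not change, so we may assume that $n=\deg(f)$.
The coefficient $\widehat f_{[n]}$ is then a nonzero multiple of $2^{-n}$.
By item~1,
$$f=\sum_\lambda w_\lambda\Ind_{C_\lambda}f.$$
By~\eqref{eq:bad}, the leaves that are not good contribute at most $2^{-8n}$ in absolute value at every point, and hence to every Fourier coefficient.
So $\Ind_{C_\lambda}f$ has a nonzero coefficient at $[n]$ for some good leaf $\lambda$.
Up to a nonzero factor, this is the coefficient at $J_\lambda$ of the restriction of $f$ to $C_\lambda$.
That restriction therefore has degree $|J_\lambda|>n/2$.
By item~4 it is within $0.2$ of $1-2p_\lambda$, so by item~3 its approximate degree is $O(q/b)$.
Lemma~\ref{lem:abkrt} gives $q/b=\Omega(\sqrt n)$.

For block sensitivity, Proposition~\ref{prop:reductions} lets us assume that the outer function is $\UOR_n$ with $n=\Bs(f)$, after decreasing $b$ by one.
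The protocol should reject $0$ and accept every $e_i$.
Let $\mathcal G$ be the set of good leaves containing $0$.
By~\eqref{eq:bad} it has weight at least $0.99$.
A leaf in $\mathcal G$ contains $e_i$ whenever $i\in J_\lambda$.
So item~4 gives
$$\sum_{\lambda\in\mathcal G}w_\lambda\,p_\lambda(0)\le0.1,\qquad\sum_{\lambda\in\mathcal G:\,i\in J_\lambda}w_\lambda\big(1-p_\lambda(e_i)\big)\le0.1\quad\text{for all }i.$$
Let $\bar p_\lambda$ be the average of $p_\lambda(e_i)$ over $i\in J_\lambda$.
Averaging the second inequality over $i$ and using $|J_\lambda|>n/2$ gives $\sum_{\lambda\in\mathcal G}w_\lambda(1-\bar p_\lambda)\le0.2$.
Hence some $\lambda\in\mathcal G$ has $\bar p_\lambda-p_\lambda(0)\ge1-0.3/0.99>0.69$.
Item~3 and Lemma~\ref{lem:ns} give $q/b=\Omega(\sqrt n)$.
\end{proof}

A read-once formula on $n$ variables has degree $n$~\cite{ABKRT21}.
So the lower bound for read-once formulas in~\cite[Corollary~5.3]{WYY25} also extends to constant-size gadgets.
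We next turn to Set Disjointness and to the smallest gadgets.

\begin{corollary}\label{cor:disj}
Let $\Protocol(c,q)$ have error $0.1$ and a randomized classical phase.
\begin{enumerate}
\item If $\Protocol$ computes $\UDISJ_n$ or $\DISJ_n$, then $c+q^2=\Omega(n)$.
\item If $\Protocol$ computes $f\circ G_b^n$ for any $b\ge2$, then $c+q^2=\Omega(\Bs(f)\cdot b)$.
\item If $\Protocol$ computes $f\circ g^n$ and $g$ contains AND and NAND, then $c+q^2=\Omega(\Bs(f))$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $n'=\lfloor n2^{-b_0}\rfloor$.
If $n'=0$, item~1 is trivial because $q\ge1$.
Otherwise $\UOR_{n'}\circ G_{b_0}^{n'}$ is a subproblem of $\UDISJ_n$ by Proposition~\ref{prop:reductions}.
The last paragraph of the previous proof shows that $c>\gamma b_0n'/4$ or $q=\Omega(\sqrt{n'})$.
Items~2 and~3 follow from item~1 and Proposition~\ref{prop:reductions}.
\end{proof}

Item~1 is optimal, because $O(n)$ bits suffice and so do $O(\sqrt n)$ qubits~\cite{AA05}.
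Since the leaves carry actual protocols, lower bounds that approximate degree cannot express also transfer.

\begin{corollary}
Suppose that $\Protocol(c,q)$ computes $\DISJ_n$ with error $0.1$, using a deterministic classical phase and at most $r$ quantum messages.
Then $c=\Omega(n)$ or $q=\Omega(n/r)$.
\end{corollary}

\begin{proof}
As above, we may assume that $n'\ge1$ and $c\le\gamma b_0n'/4$, and we obtain a protocol for $\OR_{n'}\circ G_{b_0}^{n'}$.
By~\eqref{eq:bad}, some good leaf $\lambda$ contains $0$.
Its protocol computes $\OR\circ G_\ell^{J_\lambda}$, and hence $\DISJ_{|J_\lambda|}$, with $q$ qubits in $r$ messages.
Every $r$-message quantum protocol for $\DISJ_h$ with error $1/3$ sends $\Omega(h/r)$ qubits~\cite[Theorem~1.2]{YZ26}.
\end{proof}

Finally, we return to the setting of~\cite{WYY25}.

\begin{theorem}\label{thm:tree}
Let $n$ be large, $b=20\log n$, and $\ell=\lfloor b/2\rfloor$.
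Suppose that $\Protocol(c,q)$, with a deterministic classical phase, computes a possibly partial function $f\circ G_b^n$ with error $0.1$.
Then there is a decision tree of depth at most $200c/b$ such that every leaf, with unqueried set $J$ and answers $z$, satisfies
$$Q^*_{0.11}\big(f_{J,z}\circ G_\ell^J\big)\le q.$$
In particular, $\deg_{1/3}(f_{J,z})=O(q/b)$ when $f$ is total.
\end{theorem}

\begin{proof}
Take the tree of Lemma~\ref{lem:wyy}, and let $U\times U'\subseteq R_m$ be the rectangle of a leaf.
Given an input $(u,v)$ of $G_\ell^J$, the players apply Theorem~\ref{thm:dense} to $X_J$ and $Y_J$.
They extend the resulting strings arbitrarily to elements of $U$ and $U'$.
With probability at least $0.99$, they now hold an input in $R_m$ whose gadget outputs are $G_\ell^J(u,v)$ on $J$ and $z$ on $\bar J$.
Running the quantum phase that follows $m$ has total error at most $0.11$.
The bound on approximate degree follows from Lemmas~\ref{lem:ls} and~\ref{lem:polynomial}, applied to $V_{\lfloor\ell/3\rfloor}$ inside $G_\ell$.
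\end{proof}

Conversely, such a tree gives a hybrid protocol for $f\circ G_\ell^n$ with $O(c)$ bits, $q$ qubits, and error $0.11$, since each query costs $\ell+1$ bits.

\section{Hybrid Communication in Arbitrary Order}\label{sec:order}

We now let the players send at most $c$ bits and at most $q$ qubits in any order.
They may measure at any time and keep quantum memory.
The classical transcript so far determines who speaks next and on which channel.
The last classical bit is the output, so $c\ge1$.
The players share randomness but no prior entanglement, since otherwise teleportation would make the quantum channel unnecessary.

\begin{theorem}\label{thm:order}
If such a protocol computes $\UDISJ_n$ with error $0.1$, then $(q+1)(c+q)=\Omega(n)$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:reductions}, it suffices to treat $\UOR_n\circ V^n$.
By teleportation, we may assume that the players start with $q$ EPR pairs and send $c'=c+2q$ classical bits.
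Call a transcript {\em null} if it declares that $V^n(x,y)=0$.
Fix the shared coins so that
\begin{equation}\label{eq:gap}
\Pr_{\mu_0}[\text{null}]-\frac1n\sum_i\Pr_{\mu_{e_i}}[\text{null}]\ge0.8.
\end{equation}

Let $Z=(Z_1,\ldots,Z_n)$ be the cells of an input drawn from $\mu_0$, and let $M$ be the transcript.
Let $D_i$ be a uniformly random star containing $Z_i$.
For $1\le r\le n/2$, let $L\subseteq[n]$ be a uniformly random set of size $r$, and put $\omega=(L,D_{\bar L})$.

\begin{lemma}\label{lem:information}
$I(Z_L;M\mid\omega)=O(rc'/n)$.
\end{lemma}

The lemma is proved below.
Each value of $\omega$ defines a protocol on inputs $(u,v)\in\Z_4^L\times\Z_4^L$.
The players fill each position outside $L$ with a uniform cell of its star, which they can do privately, and run the original protocol.
Let $P_m(u,v)$ be the probability of transcript $m$.
Multiplying each player's measurement operators along $m$, and averaging over the private filling, gives positive semidefinite $2^q\times2^q$ matrices $E_m(u),F_m(v)$ with
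$$P_m(u,v)=2^{-q}\Tr\big(E_m(u)F_m(v)\big).$$
Put $\alpha_m(u)=2^{-q}\Tr E_m(u)$ and $\beta_m(v)=2^{-q}\Tr F_m(v)$.
The product $\alpha_m(u)\beta_m(v)$ is the probability of $m$ when the EPR pairs are replaced by the maximally mixed state.
So $\sum_m\alpha_m(u)\beta_m(v)=1$.

Let $\bar P_m=\E_{\mu_0}P_m$ and $K=100\,(I(Z_L;M\mid\omega)+1)$.
Draw $\omega$, then $(u,v)\sim\mu_0$, and then $m$ from $P_m(u,v)$.
The variable $\log(P_m/\bar P_m)$ has mean $I(Z_L;M\mid\omega)$, and its negative part has mean at most $1$.
By Markov's inequality, it exceeds $K$ with probability at most $0.01$.
Also, $\alpha_m\beta_m>100P_m$ has probability at most $\sum_m\alpha_m\beta_m/100=0.01$.
So with probability at least $0.98$,
\begin{equation}\label{eq:keep}
0<\alpha_m(u)\beta_m(v)\le T_m:=100\cdot2^K\bar P_m.
\end{equation}

When $\alpha_m(u)$ and $\beta_m(v)$ are positive, set $i_m(u)=\lfloor\log\alpha_m(u)\rfloor$ and $j_m(v)=\lfloor\log\beta_m(v)\rfloor$.
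Define
$$P'(u,v)=\sum_{m\text{ null}}P_m(u,v)\cdot\Ind\big[i_m(u)+j_m(v)\le\log T_m\big],$$
omitting the terms with $P_m(u,v)=0$ or $T_m=0$.
The entries of $P'$ lie in $[0,1]$ and never exceed the probability of a null transcript.
Every null term that satisfies~\eqref{eq:keep} is retained.
If $i\in L$ is uniform and $(u,v)\sim\mu_{e_i}$, then over the choice of $\omega$ the full input is distributed as in the second term of~\eqref{eq:gap}.
Hence some $\omega$ satisfies
\begin{equation}\label{eq:gap2}
\E_{\mu_0}P'-\frac1r\sum_{i\in L}\E_{\mu_{e_i}}P'\ge0.78.
\end{equation}

We bound $\gamma_2(P')$ for this $\omega$.
Let $(\epsilon_i)_{i\in\Z}$ be orthonormal vectors, and give Hermitian matrices the trace inner product.
For an integer $h$, the matrix $P_m\cdot\Ind[i_m+j_m=h]$ equals $2^{q+h}\langle\xi_u,\zeta_v\rangle$, where
$$\xi_u=\epsilon_{i_m(u)}\otimes\frac{E_m(u)}{2^{q+i_m(u)}},\qquad\zeta_v=\epsilon_{h-j_m(v)}\otimes\frac{F_m(v)}{2^{q+j_m(v)}}.$$
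Here we use the zero vector when the matrix is zero.
The Frobenius norm of a positive semidefinite matrix is at most its trace, so these vectors have norm at most $2$.
Summing over $h\le\log T_m$ and over $m$ gives
$$\gamma_2(P')\le8\cdot2^q\sum_mT_m=800\cdot2^{q+K}.$$

By~\eqref{eq:gap2}, Lemma~\ref{lem:polynomial} with $k=1$, and Lemma~\ref{lem:ns}, we get $\sqrt r=O(q+K)$.
By Lemma~\ref{lem:information}, there is thus a constant $C\ge1$ such that
$$\sqrt r\le C\,(q+1+rc'/n)\qquad\text{for all }1\le r\le n/2.$$
Take $r=\lceil4C^2(q+1)^2\rceil$.
If $r>n/2$, then $n=O((q+1)^2)$ and we are done.
Otherwise $\sqrt r/2\le Crc'/n$, so $n\le2C\sqrt r\,c'=O((q+1)(c+q))$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:information}]
Let $\mathsf T$ be the channel that maps a cell of value $0$ to a random star containing it.
There is a constant $\kappa<1$ such that
\begin{equation}\label{eq:sdpi}
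\KL(\rho\mathsf T\,\|\,\mu_0\mathsf T)\le\kappa\cdot\KL(\rho\,\|\,\mu_0)
\end{equation}
for every distribution $\rho$ on these cells.
This is a case of the strong data processing inequality~\cite{AG76}, and we recall the reason in Appendix~\ref{sec:appendix}.

Fix $L$ and $i\in L$, and let $O_i=(Z_{L\setminus\{i\}},D_{\bar L})$.
This variable is independent of $(Z_i,D_i)$.
Applying~\eqref{eq:sdpi} to the distribution of $Z_i$ given $(M,O_i)$ yields $I(D_i;M\mid O_i)\le\kappa\,I(Z_i;M\mid O_i)$.
Given $Z_i$, the star $D_i$ is independent of $(M,O_i)$, so
$$I(Z_i;M\mid D_i,O_i)=I(Z_i;M\mid O_i)-I(D_i;M\mid O_i)\ge(1-\kappa)\,I(Z_i;M\mid O_i).$$
Since the $Z_i$ with $i\in L$ are independent given $D_{\bar L}$, the chain rule gives
$$I(Z_L;M\mid D_{\bar L})\le\sum_{i\in L}I(Z_i;M\mid O_i)\le\frac1{1-\kappa}\sum_{i\in L}I(Z_i;M\mid D_i,O_i).$$
Now average over $L$, and write $S=L\setminus\{i\}$, so that $(D_i,O_i)=(Z_S,D_{\bar S})$.
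The right-hand side becomes
$$\frac r{(1-\kappa)(n-r+1)}\;\E_{|S|=r-1}\;\sum_{i\notin S}I(Z_i;M\mid Z_S,D_{\bar S}).$$
The $Z_i$ with $i\notin S$ are independent given $(Z_S,D_{\bar S})$.
So the inner sum is at most $H(M)\le c'$.
\end{proof}

\begin{thebibliography}{ABKRT21}\small

\bibitem[AA05]{AA05} S.~Aaronson and A.~Ambainis. Quantum search of spatial regions. {\em Theory of Computing}, 1, 2005.

\bibitem[ABK21]{ABK21} A.~Anshu, S.~Ben-David, and S.~Kundu. On query-to-communication lifting for adversary bounds. In {\em CCC}, 2021.

\bibitem[ABKRT21]{ABKRT21} S.~Aaronson, S.~Ben-David, R.~Kothari, S.~Rao, and A.~Tal. Degree vs.\ approximate degree and quantum implications of Huang's sensitivity theorem. In {\em STOC}, 2021.

\bibitem[AG76]{AG76} R.~Ahlswede and P.~G\'acs. Spreading of sets in product spaces and hypercontraction of the Markov operator. {\em Ann. Probab.}, 4, 1976.

\bibitem[AG23]{AG23} S.~Arunachalam and U.~Girish. Trade-offs between entanglement and communication. arXiv:2306.01233, 2023.

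\bibitem[ARS26]{ARS26} M.~Agarwal, S.~Rao, and F.~Song. Noisy quantum query complexity via fractional block sensitivity. arXiv:2610.00506, 2026.

\bibitem[BCW98]{BCW98} H.~Buhrman, R.~Cleve, and A.~Wigderson. Quantum vs.\ classical communication and computation. In {\em STOC}, 1998.

\bibitem[BJKS04]{BJKS04} Z.~Bar-Yossef, T.~S. Jayram, R.~Kumar, and D.~Sivakumar. An information statistics approach to data stream and communication complexity. {\em J. Comput. Syst. Sci.}, 68, 2004.

\bibitem[BK23]{BK23} P.~Beame and S.~Koroth. On disperser/lifting properties of the index and inner-product functions. In {\em ITCS}, 2023.

\bibitem[BW12]{BW12} M.~Braverman and O.~Weinstein. A discrepancy lower bound for information complexity. In {\em RANDOM}, 2012.

\bibitem[CFKMP19]{CFKMP19} A.~Chattopadhyay, Y.~Filmus, S.~Koroth, O.~Meir, and T.~Pitassi. Query-to-communication lifting for BPP using inner product. In {\em ICALP}, 2019.

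\bibitem[CKLM19]{CKLM19} A.~Chattopadhyay, M.~Kouck\'y, B.~Loff, and S.~Mukhopadhyay. Simulation theorems via pseudo-random properties. {\em Comput. Complexity}, 28, 2019.

\bibitem[Gav08]{Gav08} D.~Gavinsky. On the role of shared entanglement. {\em Quantum Inf. Comput.}, 8, 2008.

\bibitem[GLMWZ16]{GLMWZ16} M.~G\"o\"os, S.~Lovett, R.~Meka, T.~Watson, and D.~Zuckerman. Rectangles are nonnegative juntas. {\em SIAM J. Comput.}, 45, 2016.

\bibitem[GP18]{GP18} M.~G\"o\"os and T.~Pitassi. Communication lower bounds via critical block sensitivity. {\em SIAM J. Comput.}, 47, 2018.

\bibitem[JK10]{JK10} R.~Jain and H.~Klauck. The partition bound for classical communication complexity and query complexity. In {\em CCC}, 2010.

\bibitem[KLLRX15]{KLLRX15} I.~Kerenidis, S.~Laplante, V.~Lerays, J.~Roland, and D.~Xiao. Lower bounds on information complexity via zero-communication protocols and applications. {\em SIAM J. Comput.}, 44, 2015.

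\bibitem[KMR17]{KMR17} P.~Kothari, R.~Meka, and P.~Raghavendra. Approximating rectangles by juntas and weakly-exponential lower bounds for LP relaxations of CSPs. In {\em STOC}, 2017.

\bibitem[KS92]{KS92} B.~Kalyanasundaram and G.~Schnitger. The probabilistic communication complexity of set intersection. {\em SIAM J. Discrete Math.}, 5, 1992.

\bibitem[KW15]{KW15} V.~Kaibel and S.~Weltge. A short proof that the extension complexity of the correlation polytope grows exponentially. {\em Discrete Comput. Geom.}, 53, 2015.

\bibitem[LS09]{LS09} N.~Linial and A.~Shraibman. Lower bounds in communication complexity based on factorization norms. {\em Random Structures Algorithms}, 34, 2009.

\bibitem[LZ10]{LZ10} T.~Lee and S.~Zhang. Composition theorems in communication complexity. In {\em ICALP}, 2010.

\bibitem[NS94]{NS94} N.~Nisan and M.~Szegedy. On the degree of Boolean functions as real polynomials. {\em Comput. Complexity}, 4, 1994.

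\bibitem[Pab26]{Pab26} C.~Pabbaraju. Optimal unambiguous DNFs and Alon-Saks-Seymour. arXiv:2608.02533, 2026.

\bibitem[Raz92]{Raz92} A.~Razborov. On the distributional complexity of disjointness. {\em Theoret. Comput. Sci.}, 106, 1992.

\bibitem[Raz03]{Raz03} A.~Razborov. Quantum communication complexity of symmetric predicates. {\em Izv. Math.}, 67, 2003.

\bibitem[Ros24]{Ros24} A.~Rosmanis. Hybrid quantum-classical search algorithms. {\em ACM Trans. Quantum Comput.}, 5, 2024.

\bibitem[Sau72]{Sau72} N.~Sauer. On the density of families of sets. {\em J. Combin. Theory Ser. A}, 13, 1972.

\bibitem[She11]{She11} A.~Sherstov. The pattern matrix method. {\em SIAM J. Comput.}, 40, 2011.

\bibitem[WYY25]{WYY25} X.~Wu, G.~Yang, and P.~Yao. A lifting theorem for hybrid classical-quantum communication complexity. arXiv:2511.17227, 2025.

\bibitem[Yao79]{Yao79} A.~Yao. Some complexity questions related to distributive computing. In {\em STOC}, 1979.

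\bibitem[Yao93]{Yao93} A.~Yao. Quantum circuit complexity. In {\em FOCS}, 1993.

\bibitem[YZ23]{YZ23} G.~Yang and J.~Zhang. Lifting theorems meet information complexity: known and new lower bounds of set-disjointness. arXiv:2309.13517, 2023.

\bibitem[YZ26]{YZ26} P.~Yao and Y.~Zhou. Information potential: a variational approach to quantum information complexity. arXiv:2609.39328, 2026.

\bibitem[Zha09]{Zha09} S.~Zhang. On the tightness of the Buhrman-Cleve-Wigderson simulation. In {\em ISAAC}, 2009.

\end{thebibliography}

\appendix

\section{Deferred Proofs}\label{sec:appendix}

\begin{proof}[Proof of Proposition~\ref{prop:gadget}]
Write $x=2x_1+x_0$ and $y=2y_1+y_0$ in binary.
Then $V(x,y)=x_1\oplus y_1\oplus x_0y_0$ is the inner product of $(x_1,1,x_0)$ and $(1,y_1,y_0)$.
This proves the first statement.

On $\{0,1\}\times\{0,1\}$ the gadget $V$ is AND.
So after padding with zeros, $(u,v)$ is an input of $V_h$ with value $G_\ell(u,v)$.
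The players share a uniform string $(a_1,\ldots,a_h)$ of parity $a$.
In position $p$ they share a uniform $t\in\Z_4$, and replace the cell $(x,y)$ by one of
$$(x+t+2a_p,\;y-t)\qquad\text{and}\qquad(1-x+t+2a_p,\;-y-t),$$
chosen by a shared fair coin.
The new cell is uniform among the eight cells of value $V(x,y)\oplus a_p$.
The new vector of values is uniform among the strings of parity $G_\ell(u,v)\oplus a$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reductions}]
For item~1, Alice replaces $x_i$ by its indicator vector, and Bob replaces $y_i$ by the corresponding column of $g$.
These two vectors have exactly $g(x_i,y_i)$ common ones.

For the other items, let $z$ have disjoint sensitive blocks $B_1,\ldots,B_k$ with $k=\Bs(f)$.
For item~2, given an input $(u,v)$ of $G_{b-1}^k$, set $x_i=(u_j,z_i)$ and $y_i=(v_j,1)$ for $i\in B_j$.
Outside the blocks, use zero vectors in place of $u_j$ and $v_j$.
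The gadget outputs are $z$ with the block $B_j$ flipped exactly when $G_{b-1}(u_j,v_j)=1$.
Also, $\UDISJ_{k(b-1)}$ is a restriction of $\UOR_k\circ G_{b-1}^k$, up to negation.

For item~3, in coordinate $i$ use the $2\times2$ submatrix of $g$ in which three entries equal $z_i$.
Index it so that the remaining entry is at $(1,1)$.
Feed it the bits $(u_j,v_j)$ if $i\in B_j$, and $(0,0)$ if $i$ lies in no block.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:polynomial}]
Let $M$ be the $4\times4$ matrix with entries $(-1)^{V(x,y)}/4$, and let $\Pi$ have all entries $1/4$.
Then $\|M\|=2^{-1/2}$, $\|\Pi\|=1$, and $M\Pi=\Pi M=0$, and both matrices are symmetric.
For $S\subseteq[n]$, let $M_S$ be the tensor product with factor $M^{\otimes k}$ in the blocks of $S$ and $\Pi^{\otimes k}$ in the others.
Since $V_k^n(x,y)$ is uniform for uniform $(x,y)$, we have $\widehat p_S=4^{-kn}\langle P,M_S\rangle$.

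Distinct $M_S$ have orthogonal row spaces and orthogonal column spaces.
So any signed sum of the $M_S$ with $|S|\ge d$ has spectral norm at most $2^{-kd/2}$.
The trace norm of $P$ is at most $4^{kn}K$, and hence
$$\sum_{|S|\ge d}|\widehat p_S|\le K\,2^{-kd/2}.$$
Take $d=\lceil\frac2k\log(100K)\rceil$ and keep the terms of degree below $d$.
\end{proof}

\begin{proof}[Proof of inequality~\eqref{eq:sdpi}]
By the chain rule, the two divergences are equal only if $\rho$ is constant on every star.
The stars form a cycle, so this forces $\rho=\mu_0$.
As $\rho\to\mu_0$, the ratio of the two divergences is asymptotic to the ratio of the corresponding $\chi^2$-divergences.
The channel $\mathsf T$ averages neighbors on a cycle of length eight, so the latter ratio is at most $\cos^2(\pi/8)<1$.
By compactness, the supremum of the ratio over $\rho\ne\mu_0$ is less than $1$.
\end{proof}

\end{document}
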